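# A one-wave proof of the non-Hermitian skin effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the skin effect theorem of Ammari, Barandun, Cao, Davies and Hiltunen for a finite chain of subwavelength resonators with an imaginary gauge potential. Each non-constant eigenvector of the gauge capacitance matrix is the imaginary part of a single geometric sequence. One identity then gives the eigenvalue, both boundary conditions and the exponential decay. The same calculation diagonalises dimer chains and shows that finite spectra lie exactly on the bands over the generalised Brillouin zone. No result on Toeplitz matrices is used.

## 1. Introduction

In a chain with non-reciprocal coupling, the eigenmodes can accumulate at one end. This is the non-Hermitian skin effect. For subwavelength resonators it was established by Ammari, Barandun, Cao, Davies and Hiltunen [1]. Their main theorem [1, Theorem 3.1] gives the spectrum of the gauge capacitance matrix of an equally spaced chain, together with an exponential bound on its non-constant eigenvectors. Their second theorem [1, Theorem 4.8] relates finite spectra to band functions at complex quasiperiodicities.

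The proof of the main theorem in [1] rests on the eigenpair formulas of Yueh and Cheng [10] for Toeplitz matrices with perturbed corners, which come from a symbolic calculus for difference equations. The survey [3] quotes the same formulas. Three more elementary routes are available.

- Up to an affine change, the matrix describes a biased random walk with reflecting barriers, whose eigenpairs are classical; see Feller [7, Chapter XVI]. One solves the recurrence with the eigenvalue as an unknown and imposes two boundary conditions. One then solves their compatibility equation and recovers the coefficients.
- The imaginary gauge transformation of Hatano and Nelson [8] makes the matrix symmetric [5, Lemma 2.2]. This extracts the exponential factor, but leaves a matrix with two unequal corner perturbations to be diagonalised.
- Taking differences exchanges reflecting and absorbing ends, a standard duality for random walks (compare [9]). One then diagonalises a Toeplitz matrix and transforms back. A related factorisation of reciprocal capacitance matrices appears in [6].

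Our argument is closest to Feller's, and it borrows the use of differences from the third route. The eigenpair formulas for the equally spaced chain are not new. The simplification is to start from the single sequence $z^j/(1-z)$, whose consecutive differences are $z^j$. On a suitable circle its eigenvalue is a multiple of $|1-z|^2$, hence real, so we may take imaginary parts. The two boundary conditions then say only that $z^0$ and $z^N$ are real. There is no characteristic equation, boundary system, similarity transform or auxiliary eigenvalue problem.

The sequence is also a Bloch wave with complex quasiperiodicity. We therefore obtain the second theorem of [1], proved there with Picard's theorem, as an equality at every finite size. For dimers we find all the eigenpairs in closed form. By comparison, the analysis in [2], which allows arbitrary corner perturbations, uses Chebyshev polynomials and interlacing to locate all but a bounded number of eigenvalues. Spectral limits for general unit cells are studied in [4].

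Section 2 writes the matrix in difference form. Section 3 proves the main theorem, and Section 4 treats dimers and the generalised Brillouin zone. Appendix A compares our statement with the printed one, which contains two misprints and leaves the normalisation of the eigenvectors unspecified.

## 2. Preliminaries

Take $N\ge2$ resonators of length $\ell>0$, separated by gaps $s_1,\dots,s_{N-1}>0$, with gauge potential $\gamma\in\mathbb R\setminus\{0\}$. Define the positive constants
$$
r:=e^{-\gamma\ell/2},\qquad g:=\frac{\gamma\ell}{1-e^{-\gamma\ell}},
$$
and
$$
b:=g(1+r^2)=\gamma\ell\coth\frac{\gamma\ell}{2},\qquad
c:=2gr=\frac{2|\gamma|\ell\, e^{\gamma\ell/2}}{|e^{\gamma\ell}-1|}. \tag{2.1}
$$
Note that $r\neq1$ and $b-c=g(1-r)^2>0$.

**Definition 2.1** (Gauge capacitance matrix [1, Section 2.2]). The matrix $\mathcal C^\gamma\in\mathbb R^{N\times N}$ is tridiagonal, its rows sum to zero, and
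$$
\mathcal C^\gamma_{j,j+1}=-\frac{g}{s_j},\qquad \mathcal C^\gamma_{j+1,j}=-\frac{gr^2}{s_j},\qquad 1\le j\le N-1 .
$$

Its eigenpairs describe the subwavelength resonances to leading order in the material contrast [1, Corollary 2.6]. We do not use this fact, since both theorems of [1] are statements about capacitance matrices.

We consider *monomer chains*, where $s_j=s$, and *dimer chains*, where $s_{j+2}=s_j$. Extend the gaps periodically to $j\in\mathbb Z$. For a complex sequence $w=(w_j)_{j\in\mathbb Z}$, set
$$
(Aw)_j:=g\left(\frac{w_j-w_{j+1}}{s_j}-r^2\,\frac{w_{j-1}-w_j}{s_{j-1}}\right). \tag{2.2}
$$
This is the $j$-th row of $\mathcal C^\gamma$, except that row $1$ lacks the second term and row $N$ lacks the first. Thus $\mathcal C^\gamma$ acts on $(v_1,\dots,v_N)$ as $A$ does, provided that
$$
v_j-v_{j+1}=0\qquad\text{for } j=0 \text{ and } j=N. \tag{2.3}
$$

Finally, we list the multiples of $\pi/N$ in $(0,\pi)$ as
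$$
\theta_k:=\pi-\frac{(k-1)\pi}{N},\qquad 2\le k\le N .
$$

## 3. Skin effect

The following is [1, Theorem 3.1], with the corrections explained in Appendix A. We write $\boldsymbol a^{(j)}$ for the $j$-th entry of a vector $\boldsymbol a$.

**Theorem 3.1.** *For a monomer chain, the eigenvalues of $\mathcal C^\gamma$ are simple. They are $\lambda_1=0$, with a constant eigenvector, and*
$$
\lambda_k=\frac{\gamma\ell}{s}\coth\frac{\gamma\ell}{2}+\frac{2|\gamma|\ell}{s}\,\frac{e^{\gamma\ell/2}}{|e^{\gamma\ell}-1|}\cos\frac{(k-1)\pi}{N},\qquad 2\le k\le N. \tag{3.1}
$$
*For $2\le k\le N$, an eigenvector for $\lambda_k$ is*
$$
\boldsymbol a_k^{(j)}=e^{-\gamma\ell(j-1)/2}\sin(j\theta_k+\varphi_k),\qquad \varphi_k:=-\arg(1-re^{\mathrm i\theta_k}). \tag{3.2}
$$
*In particular, $|\boldsymbol a_k^{(j)}|\le\kappa_k\,e^{-\gamma\ell(j-1)/2}$ for $1\le j\le N$, with $\kappa_k=1<(1+e^{\gamma\ell/2})^2$.*

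*Proof.* Let $z=re^{\mathrm i\theta_k}$ and $w_j=z^j/(1-z)$. Since $w_j-w_{j+1}=z^j$ and $r^2=z\bar z$,
$$
(Aw)_j=\frac gs\,(1-\bar z)\,z^j=\frac gs\,|1-z|^2\,w_j. \tag{3.3}
$$
The factor $\frac gs|1-z|^2=(b-c\cos\theta_k)/s$ is the number $\lambda_k$ in (3.1). It is real, as are the coefficients of $A$, so $v=\operatorname{Im}w$ satisfies $Av=\lambda_kv$.

The difference $v_j-v_{j+1}=r^j\sin j\theta_k$ vanishes at $j=0$ and $j=N$, but not at $j=1$. By (2.3), $(v_1,\dots,v_N)$ is a non-zero eigenvector of $\mathcal C^\gamma$. Multiplying it by $|1-z|/r$ gives (3.2).

The numbers $\lambda_2,\dots,\lambda_N$ are positive and distinct, and constant vectors have eigenvalue $0$. This accounts for all $N$ eigenvalues. ∎

The condensation can also be stated without choosing a normalisation.

**Corollary 3.2.** *Let $\gamma>0$. Every non-constant eigenvector $\boldsymbol a$ of a monomer chain satisfies*
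$$
|\boldsymbol a^{(j)}|\le(2j-1)\,e^{-\gamma\ell(j-1)/2}\,|\boldsymbol a^{(1)}|,\qquad 1\le j\le N.
$$
*For $\gamma<0$, the same holds with $|\gamma|$ in place of $\gamma$ and the sites numbered from the right.*

*Proof.* In the proof above, $|1-z|^2w_j=z^j-r^2z^{j-1}$. Taking imaginary parts gives
$$
\frac{\boldsymbol a^{(j)}}{\boldsymbol a^{(1)}}=r^{j-1}\,\frac{\sin j\theta_k-r\sin(j-1)\theta_k}{\sin\theta_k}. \tag{3.4}
$$
For $\gamma>0$, use $r<1$ and $|\sin n\theta_k|\le n\sin\theta_k$. Changing the sign of $\gamma$ exchanges $g$ and $gr^2$, which amounts to reversing the chain. ∎

## 4. Infinite periodic case

### 4.1. Bloch waves and dimer chains

For monomers, (3.3) holds for $z=re^{\mathrm i\theta}$ with any real $\theta$, and the eigenvalue is
$$
\Lambda(\theta):=\frac{b-c\cos\theta}{s}.
$$
For dimers, this relation is replaced by
$$
(b-\lambda s_1)(b-\lambda s_2)=c^2\cos^2\theta, \tag{4.1}
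$$
whose roots are
$$
\Lambda_\pm(\theta)=\frac{b(s_1+s_2)\pm\sqrt{b^2(s_1-s_2)^2+4s_1s_2c^2\cos^2\theta}}{2s_1s_2}.
$$
Both are positive because $b>c$. At $\theta=\pi/2$ they are $b/s_1$ and $b/s_2$, in some order. For dimers we define
$$
\Lambda(\theta):=\begin{cases}\Lambda_-(\theta),&0\le\theta<\pi/2,\\ b/s_1,&\theta=\pi/2,\\ \Lambda_+(\theta),&\pi/2<\theta\le\pi.\end{cases}
$$
This function is strictly increasing, since $\cos^2\theta$ decreases strictly up to $\pi/2$ and increases strictly afterwards.

**Proposition 4.1.** *For a dimer chain with $N\ge 2$ resonators, $N$ even or odd, the eigenvalues of $\mathcal C^\gamma$ are $\lambda_1=0$ and $\lambda_k=\Lambda(\theta_k)$ for $2\le k\le N$. For $k\ge2$, an eigenvector is*
$$
\boldsymbol a_k^{(j)}=e^{-\gamma\ell(j-1)/2}\big(p_j\sin j\theta_k-r\,p_{j-1}\sin(j-1)\theta_k\big),
$$
*where $p$ is the $2$-periodic sequence with $(p_1,p_2)=(c\cos\theta_k,\ b-\lambda_ks_1)$ if $\theta_k\ne\pi/2$, and $(p_1,p_2)=(1,0)$ if $\theta_k=\pi/2$.*

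*Proof.* Write $\theta=\theta_k$, $\lambda=\Lambda(\theta)$ and $z=re^{\mathrm i\theta}$. The sequence $p$ is real and $p_1\neq0$. By (4.1) and the choice of $\Lambda(\pi/2)$,
$$
b\,p_j-c\cos\theta\;p_{j+1}=\lambda s_jp_j\qquad\text{for all } j .
$$
Set $w_j=p_jz^j-r^2p_{j-1}z^{j-1}$. Since $p_{j-1}=p_{j+1}$,
$$
g\,(w_j-w_{j+1})=g\big((1+r^2)p_j-(z+\bar z)p_{j+1}\big)z^j=\lambda s_jp_jz^j. \tag{4.2}
$$
Substituting this into (2.2) gives $Aw=\lambda w$.

By (4.2), the differences of $\operatorname{Im}w$ vanish at $j=0$ and $j=N$, but not at $j=1$. Hence $r^{-1}\operatorname{Im}w$ restricts to an eigenvector of $\mathcal C^\gamma$, which is the one stated. The $N-1$ values $\Lambda(\theta_k)$ are positive and distinct, and the constant vector supplies the remaining eigenvalue. ∎

### 4.2. Generalised Brillouin zone

Let $K\in\{1,2\}$ be the number of resonators in a unit cell, let $L$ be the length of the cell, and let $Y^*=(-\pi/L,\pi/L]$. The quasiperiodic gauge capacitance matrix $\mathcal C^{\gamma,\alpha}$ of [1, Definition 4.1] is the $K\times K$ matrix of $A$ on the sequences satisfying
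$$
w_{j+K}=e^{-\mathrm i\alpha L}w_j .
$$
The *generalised Brillouin zone* $\mathcal Y^*$ consists of the pairs $(\alpha,\beta)\in Y^*\times\mathbb R$ for which $\mathcal C^{\gamma,\alpha+\mathrm i\beta}$ has an eigenvalue in $[0,\infty)$. Set
$$
\beta_*:=-\frac{K\gamma\ell}{2L},\qquad \Sigma:=\bigcup_{\alpha\in Y^*}\operatorname{sp}\big(\mathcal C^{\gamma,\alpha+\mathrm i\beta_*}\big).
$$
The next result contains both parts of [1, Theorem 4.8].

**Theorem 4.2.** *For monomer and dimer chains, $\mathcal Y^*$ contains $(0,0)$ and $Y^*\times\{\beta_*\}$. Moreover:*

*(i) For every $N$ and $2\le k\le N$, $\lambda_k$ is an eigenvalue of $\mathcal C^{\gamma,\alpha_k+\mathrm i\beta_*}$, where $\alpha_kL\equiv-K\theta_k\pmod{2\pi}$. The value $\lambda_1=0$ is an eigenvalue of $\mathcal C^{\gamma,0}$.*

*(ii) As $N\to\infty$, the set $\{\lambda_2,\dots,\lambda_N\}$ converges to the compact set $\Sigma$ in the Hausdorff distance. For fixed $k\ge2$, $\lambda_k\to\Lambda(\pi)\in\Sigma$.*

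*Proof.* The constant sequence gives the claims about $(0,0)$ and $\lambda_1$.

The sequences $w$ in (3.3) and (4.2) satisfy $w_{j+K}=z^Kw_j$. For $z=re^{\mathrm i\theta}$, we have $z^K=e^{-\mathrm i(\alpha+\mathrm i\beta_*)L}$ precisely when $\alpha L\equiv-K\theta\pmod{2\pi}$. This proves (i). It also shows that $\Sigma=\Lambda([0,\pi])$ when $K=1$.

When $K=2$, the calculation (4.2) is valid for any $\theta\in[0,\pi]\setminus\{\pi/2\}$ and either root $\lambda$ of (4.1). The roots are distinct, so they are the two eigenvalues of $\mathcal C^{\gamma,\alpha+\mathrm i\beta_*}$. By continuity of the characteristic polynomial, they are also its eigenvalues at $\theta=\pi/2$. These values of $\theta$ cover every $\alpha\in Y^*$, and $\Lambda_\pm(\pi-\theta)=\Lambda_\pm(\theta)$. Therefore
$$
\Sigma=\Lambda_-([0,\pi/2])\cup\Lambda_+([\pi/2,\pi]).
$$

In both cases $\Sigma$ is a compact subset of $(0,\infty)$, so $Y^*\times\{\beta_*\}\subset\mathcal Y^*$. The eigenvalues $\lambda_k=\Lambda(\theta_k)$ sample the uniformly continuous functions parametrising $\Sigma$ on a grid of mesh $\pi/N$. This gives the Hausdorff convergence. The last claim follows because $\theta_k\to\pi$ for fixed $k$. ∎

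## 5. Concluding remarks

The proofs use two features of the model. On the circle $|z|=e^{-\gamma\ell/2}$ the Bloch waves have real eigenvalues, so their imaginary parts are again solutions. At both ends of the chain, the boundary condition asks only that a difference vanish. The radius of the circle then gives the decay rate and the imaginary part of the quasiperiodicity, and the condition $z^N\in\mathbb R$ selects the finite spectrum.

The second feature depends on the zero row sums of $\mathcal C^\gamma$. The argument therefore does not replace the results of [2, 10] for arbitrary corner perturbations.

## Appendix A. Comparison with the original statement

**Eigenvalues.** The formula printed in the arXiv version of [1, Theorem 3.1] differs from (3.1) in two places. First, it omits the overall factor $\ell$, so it refers to $\ell^{-1}\mathcal C^\gamma$. Second, it has $\cos(k\pi/N)$, whereas [1, Lemma A.6], from which it is deduced, has $\cos((k-1)\pi/N)$.

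The latter index is the correct one. For $N=2$ and $\ell=1$, the non-zero eigenvalue must equal the trace $\frac\gamma s\coth\frac\gamma2$. This agrees with (3.1), while the printed formula gives $\frac\gamma s\tanh\frac\gamma4$.

**Normalisation.** A bound on $\kappa_k$ has content only once the scale of $\boldsymbol a_k$ is fixed. In (3.2) the oscillating factor has amplitude one. Since $e^{2\mathrm i\theta_k}$ is an $N$-th root of unity different from $1$, this is the normalisation
$$
\frac2N\sum_{j=1}^N e^{\gamma\ell(j-1)}\,|\boldsymbol a_k^{(j)}|^2=1 .
$$
Thus the bound in Theorem 3.1 is attained, in root mean square, up to a factor $\sqrt2$.

The vectors of [1, Lemma A.6] carry a prefactor proportional to $1/s$, which must be dropped to obtain a bound independent of $s$. Up to labelling, they are then
$$
r^{j-1}\big(\sin j\theta_k-r\sin(j-1)\theta_k\big)=|1-re^{\mathrm i\theta_k}|\,\boldsymbol a_k^{(j)} .
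$$
For these vectors our proof gives $\kappa_k\le1+r$, which is again smaller than $(1+e^{\gamma\ell/2})^2$ when $\gamma>0$.

Finally, the original bound cannot be read as a statement about unit vectors. Take $\gamma>0$, $N$ even, $k=N$ and $j=N/2$. Then (3.4) gives
$$
r^{-(j-1)}\,|\boldsymbol a^{(j)}|\ge\frac{(1-r)N}{\pi}\,|\boldsymbol a^{(1)}| .
$$
By Corollary 3.2, $\|\boldsymbol a\|_\infty\le\|\boldsymbol a\|_2\le C|\boldsymbol a^{(1)}|$ with $C$ independent of $N$. So no constant independent of $N$ works for unit vectors in either norm. For such vectors, Corollary 3.2 gives a bound that is uniform in $k$ and $N$.
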